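\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{qtheorem}{Theorem}
\renewcommand{\theqtheorem}{\Alph{qtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cube}{\mathbb{C}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\zcal}{\mathcal{Z}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Homogeneous compacta having small weak tightness}
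\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54A25, 54A35, 54D30, 03E35}

\begin{abstract}
A. Bella and N. Carlson showed that every homogeneous compactum $X$
satisfies $|X|\le 2^{\wt(X)\cdot\pi\chi(X)}$, where $\wt(X)$ is the weak
tightness of $X$, and raised the following two questions:
\begin{enumerate}
\item Can $\pi\chi(X)$ be left out of this bound?
\item Is the bound valid for all power homogeneous compacta?
\end{enumerate}
\smallskip
We prove that the answer to (1) is independent of ZFC. It is affirmative
under GCH, and if $\cont<\aleph_{\omega_1}$ then every power homogeneous
compactum of countable weak tightness has size at most $\cont$. This
threshold is exact: after adding $\aleph_{\omega_1}$ Cohen reals to a model
of GCH, the Cantor cube of weight $\omega_1$ has size $2^{\cont}$ and
countable weak tightness. In fact, it is then the union of $\aleph_2$
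hereditarily separable subspaces.

We also prove in ZFC that the answer to (2) is affirmative.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em compactum} we mean a non-empty compact Hausdorff space. A space
$X$ is {\em homogeneous} if its autohomeomorphisms act transitively on it,
and {\em power homogeneous} if $X^I$ is homogeneous for some non-empty set
$I$. Throughout, $\kappa$ is an infinite cardinal, $\kappa^{+\alpha}$ is the
$\alpha$th cardinal after $\kappa$, and $\cube_\mu=\{0,1\}^\mu$ is the Cantor
cube. Cardinal functions are as in \cite{J} and take only infinite values.
We call $X$ {\em $\kappa$-tight} if $t(X)\le\kappa$, and for $D\subset X$ we
write
$$\cl_\kappa(D)=\bigcup\{\overline A: A\in[D]^{\le\kappa}\}.$$

Confirming a conjecture of Arhangel'ski\u\i, de la Vega proved in \cite{V}
that $|X|\le 2^{t(X)}$ for every homogeneous compactum $X$. This was extended
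to power homogeneous compacta in \cite{AMR}. Juh\'asz and van Mill \cite{JM}
found that, in the countable case of de la Vega's theorem, it is enough to
cover $X$ by countably many dense, countably tight subspaces. Their proof
led Carlson \cite{C1} to the following notion.

\begin{definition}
The {\em weak tightness} $\wt(X)$ is the least $\kappa$ for which $X$ has a
cover $\ccal$ with $|\ccal|\le 2^\kappa$ such that every $C\in\ccal$ is
$\kappa$-tight and satisfies $\cl_{2^\kappa}(C)=X$.
\end{definition}

\begin{qtheorem}[Bella and Carlson, \cite{BC}]\label{tm:bc}
If $X$ is a homogeneous compactum then $w(X)\le 2^{\wt(X)}$ and
$|X|\le 2^{\wt(X)\cdot\pi\chi(X)}$.
\end{qtheorem}

Both $\wt(X)$ and $\pi\chi(X)$ are at most $t(X)$ for a compactum, so this
includes de la Vega's theorem. However, $\pi\chi(X)\le\wt(X)$ may fail. If
$2^{\omega_1}=\cont$ then a compact group of weight $\omega_1$ can have
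countable weak tightness, see \cite[Example 2.3]{BC}. Such a group has size
$\cont$, and Bella and Carlson asked whether $|X|\le 2^{\wt(X)}$ holds for
{\em every} homogeneous compactum. This is known if $X$ is hereditarily
normal, see \cite[Corollary 5.15]{C2}. They also asked, in
\cite[Question 3.13]{BC}, whether $|X|\le 2^{\wt(X)\cdot\pi\chi(X)}$ holds for
power homogeneous compacta.

We answer the latter question affirmatively in section 2. In section 3 we
show that $\wt(X)\le\kappa$ implies $|X|\le 2^\kappa$ for power homogeneous
compacta, provided that $2^\kappa<\kappa^{+\kappa^+}$. In section 4 we show
that this may fail, even for a compact group, if
$2^\kappa=\kappa^{+\kappa^+}$.

Both positive results rest on the next lemma, whose method comes from a paper
on resolvability. Juh\'asz, Soukup and Szentmikl\'ossy study in \cite{JSS}
spaces that are covered by few left separated subspaces. In the proof of
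\cite[Theorem 3.1]{JSS} they follow the closures of the initial segments of
such a cover, attach a witness to each stage at which these closures
misbehave, and press down on the witnesses. Our covers are not left
separated. But if the lemma fails then we obtain a long sequence on which
they are, and the same scheme applies. To handle infinitely many pieces we
pick points that lie in as many of the closures as possible. This is a
variant of a compactness argument of Gruenhage \cite{G}.

Recall that an {\em outer base} of a set $H$ is a family of open sets
containing $H$ such that every open set containing $H$ includes one of them.

\begin{lemma}\label{lm:main}
Put $\lambda=2^\kappa$ and let the compactum $X$ be the union of at most
$\lambda$ many $\kappa$-tight subspaces. Suppose that a family $\ucal(A)$ of
at most $\lambda$ open sets is assigned to each $A\in[X]^{\le\kappa}$, and for
$D\subset X$ let
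$$\ucal[D]=\bigcup\{\ucal(A):A\in[D]^{\le\kappa}\}.$$
Then there is $D\in[X]^{\le\lambda}$ such that $\cl_\kappa(D)$ meets every
non-empty closed set that has an outer base included in $\ucal[D]$.
\end{lemma}

\begin{proof}
Let $\ycal$ be the given cover and assume that no such $D$ exists. We choose
points $x_\alpha$ by recursion on $\alpha<\lambda^+$. At stage $\alpha$ put
$D_\alpha=\{x_\beta:\beta<\alpha\}$ and
$$C_\alpha(Y)=\overline{Y\cap D_\alpha}\qquad(Y\in\ycal).$$
By our assumption there is a non-empty closed set $H_\alpha$, disjoint from
$\cl_\kappa(D_\alpha)$, that has an outer base included in $\ucal[D_\alpha]$.
By compactness and Zorn's lemma there is a maximal family
$\zcal_\alpha\subset\ycal$ for which
$$H_\alpha\cap\bigcap\{C_\alpha(Y):Y\in\zcal_\alpha\}\ne\emptyset .$$
Let $x_\alpha$ be a point of this intersection and pick $Y_\alpha\in\ycal$
with $x_\alpha\in Y_\alpha$.

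Since $Y_\alpha$ is $\kappa$-tight and $x_\alpha\notin\cl_\kappa(D_\alpha)$,
we have $x_\alpha\notin C_\alpha(Y_\alpha)$. In particular,
$Y_\alpha\notin\zcal_\alpha$. By the maximality of $\zcal_\alpha$ and by
compactness, there is a finite $a_\alpha\subset\zcal_\alpha$ such that
$H_\alpha$ is disjoint from the closed set
$$K_\alpha=C_\alpha(Y_\alpha)\cap\bigcap\{C_\alpha(Y):Y\in a_\alpha\}.$$
So we may fix $V_\alpha\in\ucal[D_\alpha]$ with
$H_\alpha\subset V_\alpha\subset X\setminus K_\alpha$.

The ordinals of cofinality $\kappa^+$ form a stationary subset of
$\lambda^+$, and for each such $\alpha$ there is $\gamma<\alpha$ with
$V_\alpha\in\ucal[D_\gamma]$. By Fodor's theorem, one $\gamma$ works for
stationarily many $\alpha$. As $|\ucal[D_\gamma]|\le\lambda^\kappa=\lambda$,
we find $\beta<\alpha$ with
$$\langle Y_\beta,a_\beta,V_\beta\rangle=
\langle Y_\alpha,a_\alpha,V_\alpha\rangle .$$
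Then $x_\beta\in Y_\alpha\cap D_\alpha\subset C_\alpha(Y_\alpha)$, and
$x_\beta\in C_\beta(Y)\subset C_\alpha(Y)$ for every $Y\in a_\alpha$. Thus
$x_\beta\in K_\alpha$. But $x_\beta\in H_\beta\subset V_\beta=V_\alpha$ as
well, a contradiction.
\end{proof}

We shall use the lemma through two corollaries. For the first, recall that
$z$ is a {\em weak $P_{\kappa^+}$-point} of $K$ if
$z\notin\cl_\kappa(K\setminus\{z\})$.

\begin{corollary}\label{co:wp}
Let $X$ and $\lambda$ be as in lemma \ref{lm:main}. If $f$ maps $X$
continuously onto a compactum $K$ with $w(K)\le\lambda$ then $K$ has at most
$\lambda$ weak $P_{\kappa^+}$-points.
\end{corollary}

\begin{proof}
Fix a base of $K$ of size at most $\lambda$. For every $A$ let $\ucal(A)$
consist of the preimages of the members of this base. Since $f$ is a closed
map, this family includes an outer base of each fiber. So, for the set $D$
given by lemma \ref{lm:main}, we have $K=\cl_\kappa(f[D])$. Every weak
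$P_{\kappa^+}$-point of $K$ must then belong to $f[D]$.
\end{proof}

We say that a map $f$ is {\em one-to-one at} $x$ if $f^{-1}(f(x))=\{x\}$. A
set $S\subset X$ will be called {\em $\lambda$-determined} if some continuous
map $f:X\to[0,1]^\lambda$ is one-to-one at every point of $S$. Taking
diagonal products, we see that any union of $\lambda$ many
$\lambda$-determined sets is $\lambda$-determined.

\begin{corollary}\label{co:w}
Let $X$ and $\lambda$ be as in lemma \ref{lm:main}. If $\overline A$ is
$\lambda$-determined for every $A\in[X]^{\le\kappa}$ then $w(X)\le\lambda$.
\end{corollary}

\begin{proof}
Let $f_A$ witness that $\overline A$ is $\lambda$-determined. For
$D\in[X]^{\le\lambda}$ let $g_D$ be the diagonal product of the maps $f_A$
with $A\in[D]^{\le\kappa}$. Its target is a cube of weight $\lambda$. For
$A\in[X]^{\le\kappa}$ let $\ucal(A)$ consist of the preimages under $g_A$ of
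the basic open boxes with rational endpoints, and let $D$ be given by lemma
\ref{lm:main}.

A basic box in the target of $g_D$ involves only finitely many of the maps
$f_A$, so its preimage belongs to $\ucal[D]$. Hence every non-empty fiber of
$g_D$ has an outer base included in $\ucal[D]$. Such a fiber therefore meets
$\overline A$ for some $A\in[D]^{\le\kappa}$, and so it is a singleton by the
choice of $f_A$. Thus $g_D$ is an embedding.
\end{proof}

\section{Extending Bella and Carlson's bound to power homogeneous compacta}

The proofs in \cite{V} and \cite{BC} find one small $G_\kappa$-set and move
it to every point of the space. It was shown in \cite{AMR} that this can also
be done in a power homogeneous space, if the set lies in the closure of
$\kappa$ points. Weak tightness provides only a $G_\kappa$-set in the closure
of $2^\kappa$ points. (An arXiv version of \cite{BC} states the bound for
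power homogeneous compacta, but \cite{C3} records it as open and explains
this obstacle.) Carlson obtained in \cite{C3} the bound with $\wt(X)$ replaced
by a larger function, the almost tightness, whose definition allows only
$\kappa$ pieces in the cover.

We shall not move the small $G_\kappa$-set at all. Instead, we use it to
verify the hypothesis of corollary \ref{co:w}. The first of our two auxiliary
results is essentially known.

\begin{lemma}\label{lm:G}
Every compactum $X$ with $\wt(X)\le\kappa$ has a non-empty closed
$G_\kappa$-subset that is $2^\kappa$-determined.
\end{lemma}

\begin{proof}
Let the cover $\ccal$ witness $\wt(X)=\nu\le\kappa$. By
\cite[Theorem 3.3]{BC} there are a non-empty closed set $G$ with
$\chi(G,X)\le\nu$ and a set $D$ with $|D|\le 2^\nu$ such that
$G\subset\overline D$.

We estimate the weight of $G$ as in \cite[Lemma 3.4]{JM}. Enlarging $D$ in
$\omega$ steps, we may assume that $D\cap C$ is dense in $D$ for each
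$C\in\ccal$. Let $x\in\overline D\cap C$ and let $W$ be an open neighbourhood
of $x$. Then $x\in\overline{W\cap D\cap C}$, hence $x\in\overline A$ for some
$A\in[W\cap D]^{\le\nu}$. By regularity, the closures of the members of
$[D]^{\le\nu}$ thus form a network of the compactum $\overline D$. It follows
that $w(G)\le 2^\nu$.

Now take $\nu$ continuous functions from $X$ to $[0,1]$ whose common zero set
is $G$. Add to them continuous extensions of at most $2^\nu$ functions that
separate the points of $G$. The diagonal product of all these is one-to-one
at every point of $G$.
\end{proof}

The second is a version of the factorization technique of
\cite[Section 2]{AMR}. We denote by $\pi_J$ the projection of $X^I$ onto
$X^J$.

\begin{lemma}\label{lm:fact}
Let $X$ be a Hausdorff space with $\pi\chi(X)\le\kappa$. Let
$\psi:X\to X^I$ and $\varphi:X^I\to X$ be continuous maps such that
$\varphi\circ\psi$ is the identity. Then for every $A\in[X]^{\le\kappa}$
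there is $J\in[I]^{\le\kappa}$ such that $\pi_J\circ\psi$ is one-to-one at
every point of $\overline A$.
\end{lemma}

\begin{proof}
Take a local $\pi$-base of size at most $\kappa$ at each point of $A$ and let
$\pcal$ be their union. Then $\pcal$ is a local $\pi$-base at every point of
$\overline A$. For $U\in\pcal$ pick $u_U\in U$ and a basic open box $B_U$ in
$X^I$ such that $\psi(u_U)\in B_U$ and $\varphi[B_U]\subset U$. Let $J$ be the
union of the finite supports of these boxes.

Suppose that $x\in\overline A$, $y\in X$ and $\pi_J\psi(y)=\pi_J\psi(x)$. For
an open neighbourhood $W$ of $x$ put
$$O=\bigcup\{B_U:U\in\pcal,\ U\subset W\}.$$
As $x$ is in the closure of $\{u_U:U\in\pcal,\ U\subset W\}$, we have
$\psi(x)\in\overline O$. Membership in $O$, and hence in $\overline O$,
depends only on the coordinates in $J$. So $\psi(y)\in\overline O$ too, and
therefore $y=\varphi\psi(y)\in\overline W$. Since $W$ was arbitrary, $y=x$.
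\end{proof}

\begin{theorem}\label{tm:ph}
If $X$ is a power homogeneous compactum then
$$|X|\le 2^{\wt(X)\cdot\pi\chi(X)}.$$
\end{theorem}

\begin{proof}
Put $\kappa=\wt(X)\cdot\pi\chi(X)$ and $\lambda=2^\kappa$, let $X^I$ be
homogeneous, and fix $j\in I$. Let $G$ be given by lemma \ref{lm:G}, let
$r:X\to[0,1]^\lambda$ be continuous and one-to-one at the points of $G$, and
pick $e\in G$. We fix $A\in[X]^{\le\kappa}$ and show that $B=\overline A$ is
$\lambda$-determined.

Consider any $p\in B$. Let $h$ be an autohomeomorphism of $X^I$ that takes
the constant point with value $p$ to the constant point with value $e$. For
$x\in X$ let $\iota(x)\in X^I$ have $j$th coordinate $x$ and all other
coordinates $p$. Lemma \ref{lm:fact} applies to $\psi=h\circ\iota$ and
$\varphi=\pi_j\circ h^{-1}$. It yields $J\in[I]^{\le\kappa}$ such that
$\sigma=\pi_J\circ\psi$ is one-to-one at every point of $B$. The set
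$$F_p=\sigma^{-1}[G^J]$$
is a $G_\kappa$-set containing $p$. If $x\in B\cap F_p$ then all coordinates
of $\sigma(x)$ lie in $G$, and so $r^J\circ\sigma$ is one-to-one at $x$.
Hence $B\cap F_p$ is $\lambda$-determined.

Since $B$ is regular and $d(B)\le\kappa$, it has a base of size at most
$\lambda$. Each $p\in B$ lies in an intersection of at most $\kappa$ members
of this base that is included in $F_p$. There are at most
$\lambda^\kappa=\lambda$ such intersections. So $B$ is a union of at most
$\lambda$ many $\lambda$-determined sets, and is itself $\lambda$-determined.

Corollary \ref{co:w} now gives $w(X)\le\lambda$. Ridderbos proved in
\cite[Theorem 3.4]{R} that $|X|\le d(X)^{\pi\chi(X)}$ for every power
homogeneous Hausdorff space. Consequently $|X|\le\lambda^\kappa=\lambda$.
\end{proof}

\section{Omitting the $\pi$-character when the continuum is small}

It was shown in \cite[Lemma 2.4]{JM} that a compactum covered by countably
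many countably tight subspaces has a point of countable $\pi$-character. This
is false for covers of size $\cont$, as the cube $\cube_{\omega_1}$ shows if
$2^{\omega_1}=\cont$. But to omit the $\pi$-character from theorem
\ref{tm:ph} we only need $2^{\pi\chi(X)}\le 2^{\wt(X)}$.

Accordingly, in this section we put $\lambda=2^\kappa$ and let $\mu$ be the
least cardinal with $2^\mu>\lambda$. Then $\kappa<\mu\le\lambda$ and
$2^{<\mu}=\lambda$. Moreover, $\mu$ is regular, since otherwise we would have
$2^\mu=(2^{<\mu})^{\cf(\mu)}=2^{\kappa\cdot\cf(\mu)}=\lambda$.

The tree in the following proof is obtained by a familiar counting argument,
compare \cite{Ba}.

\begin{lemma}\label{lm:tree}
If $\lambda<\mu^{+\mu}$ then there is a compactum $K$ with $w(K)\le\mu$ that
has more than $\lambda$ weak $P_{\kappa^+}$-points.
\end{lemma}

\begin{proof}
We first show, by induction on the cardinal $\nu$ with
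$\mu\le\nu<\mu^{+\mu}$, that every set $S$ of size $\nu$ has a family
$\scal\subset[S]^{\mu}$ with $|\scal|\le\nu$ such that each member of
$[S]^\mu$ meets some member of $\scal$ in a set of size $\mu$. For $\nu=\mu$
take $\{S\}$. If $\nu>\mu$ then $\cf(\nu)\ne\mu$. As $\mu$ is regular, every
member of $[\nu]^\mu$ then has $\mu$ elements below some $\gamma<\nu$. So the
union of the families already obtained for the ordinals $\gamma\in[\mu,\nu)$
works for $\nu$.

Apply this to the set $S$ of all $0$--$1$ sequences of length less than
$\mu$, which has size $\lambda$. For each $b\in\{0,1\}^\mu$, some member of
$\scal$ contains $\mu$ initial segments of $b$. Since $2^\mu>\lambda$, a
single member does so for more than $\lambda$ many $b$. Let $T$ be its
closure under initial segments. Then $|T|=\mu$, and
$$c_b=\{b\rest\alpha:\alpha<\mu\}\subset T$$
holds for more than $\lambda$ many $b$.

Let $K$ consist of all chains in $T$ that are closed under initial segments.
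Identifying sets with their characteristic functions, we see that $K$ is
closed in $\{0,1\}^T$. If $c_b\subset T$ then the clopen sets
$\{c\in K:b\rest\alpha\in c\}$, $\alpha<\mu$, decrease and have intersection
$\{c_b\}$. As $\mu>\kappa$ is regular, any $\kappa$ points of $K$ other than
$c_b$ are all omitted by one of these sets. Thus $c_b$ is a weak
$P_{\kappa^+}$-point of $K$.
\end{proof}

\begin{lemma}\label{lm:pi}
Assume $\lambda<\mu^{+\mu}$ and let the compactum $X$ be the union of at most
$\lambda$ many $\kappa$-tight subspaces. Then every non-empty closed set
$F\subset X$ has a point $x$ with $\pi\chi(x,F)<\mu$.
\end{lemma}

\begin{proof}
By \v Sapirovski\u\i's theorem, see \cite[3.18]{J}, a compactum all of whose
points have $\pi$-character at least $\mu$ maps continuously onto
$[0,1]^\mu$. The space $K$ of lemma \ref{lm:tree} embeds in this cube. So if
the lemma failed for $F$ then a closed subspace of $F$ would map onto $K$.
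That subspace is again a union of at most $\lambda$ many $\kappa$-tight
subspaces, and $w(K)\le\mu\le\lambda$. This contradicts corollary
\ref{co:wp}.
\end{proof}

\begin{theorem}\label{tm:small}
Let $X$ be a compactum with $\wt(X)\le\kappa$. Then $|X|\le 2^\kappa$ in each
of the following cases:
\begin{enumerate}[(i)]
\item $X$ is homogeneous and $2^\kappa<\mu^{+\mu}$;
\item $X$ is power homogeneous and $2^\kappa<\kappa^{+\kappa^+}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\kappa^{+\kappa^+}\le\mu^{+\mu}$, lemma \ref{lm:pi} applies in both
cases. It suffices to show that $\pi\chi(X)<\mu$, because theorem \ref{tm:ph}
then gives $|X|\le 2^{\kappa\cdot\pi\chi(X)}=\lambda$.

In case (i) this is immediate, as all points of $X$ have the same
$\pi$-character. In case (ii) we have $\mu=\kappa^{+\alpha}$ with
$0<\alpha<\kappa^+$. The regularity of $\mu$ implies that $\alpha$ is a
successor ordinal, so $\mu=\nu^+$ for some $\nu$. By lemma \ref{lm:pi}, every
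non-empty closed $F\subset X$ has a point $x$ with $\pi\chi(x,F)\le\nu$.
According to \cite[Lemma 4.2]{C1}, a power homogeneous compactum with this
property satisfies $\pi\chi(X)\le\nu$.
\end{proof}

\begin{corollary}\label{co:gch}
Under GCH, $|X|\le 2^{\wt(X)}$ holds for every power homogeneous compactum
$X$. If $\cont<\aleph_{\omega_1}$ then every power homogeneous compactum of
countable weak tightness has size at most $\cont$.
\end{corollary}

\section{A counterexample in a Cohen extension}

It has long been known that Cohen reals produce large hereditarily separable
subspaces of Cantor cubes, namely the HFD's of Hajnal and Juh\'asz, see
\cite{J2}. We show in this section that they do much more. The {\em whole}
cube becomes a union of such subspaces, and the number of pieces does not
depend on the number of reals added. From here on, $\mu$ and $\lambda$ denote
arbitrary infinite cardinals.

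To sort the names for the points of the cube we need a combinatorial lemma.
Functions are identified with their graphs.

\begin{definition}
A set $E$ of functions from $\mu$ to $\lambda$ is {\em tame} if the following
holds. Whenever $n<\omega$, and $e_m\in E$ and
$F_m\in[\mu\times\lambda]^{\le n}$ satisfy $e_m\cap F_m=\emptyset$ for all
$m<\omega$, there are $m<l<\omega$ with $e_m\cap F_l=\emptyset$.
\end{definition}

The proof below records where a sequence agrees with a chosen representative
of its equivalence class. This device goes back to the colouring of infinite
sets by Erd\H os and Rado \cite{ER}.

\begin{lemma}\label{lm:tame}
The set of all functions from $\mu$ to $\lambda$ is the union of at most
$2^{\mu^\omega}$ tame sets.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $u$ on $\omega$. Choose a representative from each
class of functions $t:\omega\to\lambda$ under equality modulo $u$, and let
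$t^*$ denote the representative of the class of $t$. For $e:\mu\to\lambda$
and $s:\omega\to\mu$ put
$$S(e,s)=\{m<\omega: e(s(m))=(e\circ s)^*(m)\}\in u .$$
There are at most $(2^\omega)^{\mu^\omega}=2^{\mu^\omega}$ possibilities for
the map $s\mapsto S(e,s)$. So it suffices to show that $E$ is tame if
$S(e,s)=S(s)$ does not depend on $e\in E$, for any $s$. Such an $E$ has the
following property:
\begin{itemize}
\item[$(*)$] if $e,e'\in E$ and the sequences $e\circ s$ and $e'\circ s$ are
equal modulo $u$, then they agree on $S(s)$.
\end{itemize}

Assume that $n$, $e_m$ and $F_m$ show that $E$ is not tame, so that
$e_m\cap F_l\ne\emptyset$ whenever $m<l$. Then $F_l\ne\emptyset$ for $l>0$.
Hence there are functions $s_k:\omega\to\mu$ and $t_k:\omega\to\lambda$ such
that
$$F_l=\{\langle s_k(l),t_k(l)\rangle:k<n\}\qquad(0<l<\omega).$$
For a fixed $m$, the $n$ sets
$$W_{m,k}=\{l>m: e_m(s_k(l))=t_k(l)\}$$
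cover $\omega\setminus(m+1)$, so one of them is in $u$. Consequently there is
$k<n$ for which $Z=\{m:W_{m,k}\in u\}$ belongs to $u$.

For every $m\in Z$, the sequence $e_m\circ s_k$ equals $t_k$ modulo $u$. Pick
$m\in Z$ and then $l\in Z\cap W_{m,k}\cap S(s_k)$. By $(*)$ we get
$$e_l(s_k(l))=e_m(s_k(l))=t_k(l),$$
which contradicts $e_l\cap F_l=\emptyset$.
\end{proof}

For the standard facts on Cohen forcing that we use, see \cite{K}.

\begin{theorem}\label{tm:cohen}
Let $\mu\le\lambda$ and let $\vartheta=2^{\mu^\omega}$, computed in the
ground model. In the generic extension by $\Fn(\lambda,2)$, the cube
$\cube_\mu$ is the union of at most $\vartheta$ hereditarily separable
subspaces.
\end{theorem}

\begin{proof}
Write $P=\Fn(\lambda,2)$ and $Q=\Fn(\mu,2)$, and let $g:\lambda\to2$ be the
generic function. By a {\em code} we mean a ground model sequence
$\sigma=\langle A_j:j<\mu\rangle$ of countable subsets of $Q$. There are
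$2^\mu\le\vartheta$ codes. For a code $\sigma$ and a ground model injection
$e:\mu\to\lambda$, define $x_{\sigma,e}\in\cube_\mu$ by
$$x_{\sigma,e}(j)=1\iff q\subset g\circ e\text{ for some }q\in A_j .$$
As $P$ is ccc, each point of $\cube_\mu$ in the extension has a nice name
that involves at most $\mu$ coordinates. Hence every such point has the form
$x_{\sigma,e}$.

If $p\in P$ and $q\in Q$ then $p\circ e\in Q$ and $q\circ e^{-1}\in P$.
Moreover, $p$ is compatible with $q\circ e^{-1}$ iff $p\circ e$ is compatible
with $q$. It follows that $p$ forces $\dot x_{\sigma,e}(j)=0$ iff $p\circ e$
is incompatible with all members of $A_j$. Since every extension $q$ of
$p\circ e$ equals $p'\circ e$ for the extension $p'=p\cup(q\circ e^{-1})$ of
$p$, it also follows that $p$ forces $\dot x_{\sigma,e}(j)=1$ iff $A_j$ is
predense below $p\circ e$. Thus for any finite partial function $\varepsilon$
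from $\mu$ to $2$ and any injections $e,e'$ we have
\begin{equation}\tag{$\dag$}\label{eq:copy}
p\Vdash\varepsilon\subset\dot x_{\sigma,e}\ \text{ and }\
p'\circ e'\supset p\circ e\quad\text{ imply }\quad
p'\Vdash\varepsilon\subset\dot x_{\sigma,e'}.
\end{equation}

Using lemma \ref{lm:tame} in the ground model, divide the injections from
$\mu$ to $\lambda$ into at most $\vartheta$ tame sets. For each code $\sigma$
and each of these sets $E$ let
$$Y_{\sigma,E}=\{x_{\sigma,e}:e\in E\}.$$
These at most $\vartheta$ sets cover $\cube_\mu$. It remains to show that none
of them includes a left separated subspace of type $\omega_1$.

Assume that a condition $p^*$ forces the contrary for $Y_{\sigma,E}$. Then
there are names $\dot y_\xi$ for points of $Y_{\sigma,E}$ and
$\dot\varepsilon_\xi$ for finite partial functions, $\xi<\omega_1$, such that
$p^*$ forces
$$\dot\varepsilon_\eta\subset\dot y_\eta\quad\text{and}\quad
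\dot\varepsilon_\eta\not\subset\dot y_\xi\qquad(\xi<\eta<\omega_1).$$
For each $\xi$ choose $p_\xi\supset p^*$, $e_\xi\in E$ and $\varepsilon_\xi$
such that $p_\xi$ forces $\dot y_\xi=\dot x_{\sigma,e_\xi}$ and
$\dot\varepsilon_\xi=\varepsilon_\xi$. Put $q_\xi=p_\xi\circ e_\xi$. By the
$\Delta$-system lemma we may pass to an uncountable subsequence along which
the $p_\xi$ are pairwise compatible and have the same size $n$, and the
$q_\xi$ are pairwise compatible. Let
$$F_\eta=\{\langle i,a\rangle\in\dom q_\eta\times\dom p_\eta:
q_\eta(i)\ne p_\eta(a)\}.$$
Then $|F_\eta|\le n^2$, and $e_\eta\cap F_\eta=\emptyset$ by the definition of
$q_\eta$. Since $E$ is tame, there are $\xi<\eta$ with
$e_\xi\cap F_\eta=\emptyset$.

This means precisely that $q_\eta\circ e_\xi^{-1}$ is compatible with
$p_\eta$. It is also compatible with $p_\xi$, because $q_\eta$ is compatible
with $q_\xi=p_\xi\circ e_\xi$. Hence
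$$p=p_\xi\cup p_\eta\cup(q_\eta\circ e_\xi^{-1})$$
is a condition, and $p\circ e_\xi\supset p_\eta\circ e_\eta$. As $p_\eta$
forces $\varepsilon_\eta\subset\dot x_{\sigma,e_\eta}$, it follows from
\eqref{eq:copy} that $p$ forces
$\varepsilon_\eta\subset\dot x_{\sigma,e_\xi}$. So $p$ forces
$\dot\varepsilon_\eta\subset\dot y_\xi$, contrary to the choice of $p^*$.
\end{proof}

If the number of Cohen reals is a singular cardinal of cofinality $\mu$ then
$\cube_\mu$ has more than $\cont$ points in the extension. This gives the
counterexample.

\begin{theorem}\label{tm:ex}
Assume GCH, let $\kappa$ be an infinite cardinal, and add
$\lambda=\kappa^{+\kappa^+}$ Cohen reals. In the extension we have
$\cont=2^\kappa=\kappa^{+\kappa^+}$, and the compact group
$X=\cube_{\kappa^+}$ satisfies
$$\wt(X)=\omega\quad\text{and}\quad|X|=2^{2^\kappa}.$$
In particular, it is consistent that $\cont=\aleph_{\omega_1}$ and
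$\cube_{\omega_1}$ is a homogeneous compactum of countable weak tightness and
of size $2^{\cont}$.
\end{theorem}

\begin{proof}
As $\cf(\lambda)=\kappa^+$, in the ground model we have
$\lambda^\kappa=\lambda$ and $\lambda^\lambda=\lambda^+$. So in the extension
$\cont=2^\kappa=\lambda$ and $2^\lambda=\lambda^+$. There, by K\"onig's
theorem,
$$\lambda<\lambda^{\kappa^+}=2^{\kappa^+}\le 2^\lambda ,$$
and hence $|X|=2^\lambda=2^{2^\kappa}$.

By theorem \ref{tm:cohen}, $X$ is the union of at most $\kappa^{++}<\cont$
hereditarily separable subspaces. Since $\kappa^+\le\cont$, the
Hewitt--Marczewski--Pondiczery theorem provides a countable dense subset of
$X$. Add this set to each of the subspaces. They remain hereditarily
separable, hence countably tight, and each of them now includes a countable
dense subset of $X$. So they witness $\wt(X)=\omega$.
\end{proof}

Corollary \ref{co:gch} and theorem \ref{tm:ex} together show that the
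inequality $|X|\le 2^{\wt(X)}$ for homogeneous compacta is independent of
ZFC. They cannot be improved in the following respects. The hypothesis
$2^\kappa<\kappa^{+\kappa^+}$ of theorem \ref{tm:small}(ii) cannot be relaxed
to $2^\kappa\le\kappa^{+\kappa^+}$ for any $\kappa$. Also, the size
$2^{\cont}$ is the largest that theorem \ref{tm:bc} allows for a homogeneous
compactum of countable weak tightness.

Over a model of GCH, theorem \ref{tm:cohen} covers $\cube_{\omega_1}$ by
$\aleph_2$ countably tight subspaces. This number is best possible too, as is
seen by continuing the proof of \cite[Theorem 5.2]{JM} for $\omega_1$ steps.

\begin{lemma}
The cube $\cube_{\omega_1}$ is not the union of $\omega_1$ countably tight
subspaces.
\end{lemma}

\begin{proof}
The space $Z=(\omega_1+1)^{\omega_1}$ embeds in $\cube_{\omega_1}$, so it is
enough to show that no family $\{Y_\alpha:\alpha<\omega_1\}$ of countably
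tight subspaces covers $Z$. We define an increasing and continuous sequence
of countable partial functions $t_\alpha$ from $\omega_1$ to $\omega_1+1$,
starting with $t_0=\emptyset$, such that $Z_{\alpha+1}\cap Y_\alpha=\emptyset$,
where $Z_\alpha=\{z\in Z:t_\alpha\subset z\}$.

If $Y_\alpha\cap Z_\alpha$ is not dense in $Z_\alpha$ then a finite extension
of $t_\alpha$ will do. Otherwise pick $i\notin\dom t_\alpha$ and extend
$t_\alpha$ by putting $t_{\alpha+1}(i)=\omega_1$. The set
$\{y\in Y_\alpha\cap Z_\alpha:y(i)<\omega_1\}$ is dense in $Z_\alpha$, but no
countable subset of it accumulates to a point of $Z_{\alpha+1}$. As
$Y_\alpha$ is countably tight, it misses $Z_{\alpha+1}$. Finally, a point of
$Z$ that extends every $t_\alpha$ lies in no $Y_\alpha$.
\end{proof}

By \v Sapirovski\u\i's theorem and theorem \ref{tm:bc}, any homogeneous
counterexample of countable weak tightness maps onto a Tikhonov cube of size
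greater than $\cont$. We do not know whether such a map always turns the
counterexample into one of the kind given above.

\begin{problem}
Suppose that some homogeneous compactum of countable weak tightness has size
greater than $\cont$. Must there be a Cantor cube of size greater than $\cont$
that is the union of $\cont$ countably tight subspaces?
\end{problem}

\end{document}
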